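\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PHom}{\operatorname{PHom}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Permutation modules on nonsingular points]
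{The structure of cross-characteristic permutation modules for
$O_m^{\pm}(q)$ and $U_m(q)$ acting on nonsingular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the composition factors and submodule lattices of the
permutation modules of $O^\pm_m(q)$ ($m\geq5$) and $U_m(q)$ ($m\geq4$)
on nonsingular points, for every $q$ and in every characteristic not
dividing $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite orthogonal or unitary group defined over $\FF_q$,
and let $\FF$ be an algebraically closed field of prime characteristic
$\ell\nmid q$. The permutation $\FF G$-module on the singular points of
the standard module has rank $3$ and is described
in~\cite{L1,L2,LST,ST}. On an orbit of nonsingular points the rank grows
with $q$. Hall and Nguyen found the submodule structure in the cases of
rank $3$, namely for $O^\pm_{2n}(2)$ and $U_m(2)$ in~\cite{HN1} and for
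$O^\pm_m(3)$ in~\cite{HN2}. They asked for it in general
\cite[Problem~1.1]{HN2}, and we know of no answer over larger fields.
We solve this problem for all $q$ and all $\ell\nmid q$, including
$\ell=2$, for orthogonal groups of dimension at least $5$ and unitary
groups of dimension at least $4$. Smaller dimensions and the groups
$O_{2n+1}(2^f)\cong Sp_{2n}(2^f)$ are not treated.

In place of graph submodules we use the Weil representation, in which
$G$ commutes with a group $H$ of rank one. In characteristic $0$ this is
a familiar case of Howe duality (see~\cite{GH,LOST}), and a connection
between our permutation characters and groups of rank one was observed
in~\cite{BHS}. A modular theta correspondence over local fields, for
large $\ell$, is due to Trias~\cite{Tr}. Here the difficulty lies in the
primes that divide $|H|$. Our main step, Lemma~\ref{ideal}, identifies
an ideal in the image of $\FF G$ with a space of maps that factor
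through projective modules for $H$. Like the minimality theorems
of~\cite{L1,HN1}, it is proved by restricting to the unipotent radical
of a point stabilizer. It shows that, apart from a few small composition
factors, the lattice we want is that of a Gelfand--Graev module of $H$.
The rest of the paper locates the small factors.

Let $V$ have dimension $m$ over $K$. In the orthogonal case, $K=\FF_q$,
$m\geq5$, and $Q$ is a quadratic form with nondegenerate polar form. In
the unitary case, $K=\FF_{q^2}$, $m\geq4$, and $Q(v)=(v,v)$ for a
nondegenerate Hermitian form. Let $G$ be the full isometry group and $Z$
its group of scalars. Let $n\geq2$ be the Witt index of $V$ and $A$ its
anisotropic part. Every orbit of nonsingular points has the form
$$P=\{\br v\mid Q(v)=c\},\qquad c\in\FF_q^*.$$
We write $[P]\in\FF P$ for the sum of all its points, and put
$$d=(q+1)_\ell,\quad d'=(q-1)_\ell,\quad t=\lfloor d/2\rfloor,\quad
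\nu=1+|K|+\dots+|K|^{n-1}\in\FF,$$
where the subscript denotes the $\ell$-part.

Let $H$ be $SL_2(q)$ in the orthogonal case and $U_2(q)$ in the unitary
case, with Borel subgroup $B$ and unipotent radical $N\cong\FF_q$. The
scalars of $H$ also form the group $Z$. Let $\chi$ be the quadratic
character of $K^*$ if $G$ is orthogonal and $m$ is odd, and let $\chi=1$
otherwise. Let $\cH$ be the quotient of $\FF H$ on which $Z$ acts by
$\chi$. Fix a nontrivial character $\psi:\FF_q\to\FF^*$, and put
$\psi_b(x)=\psi(bx)$. Let $\cS_c$ be the set of simple $\cH$-modules
whose restriction to $N$ contains $\psi_c$. Exactly one member $S$ of
$\cS_c$ is a composition factor of $\Ind_B^H\chi$. When the block of $S$
has two simple modules, the second is called $S'$. When it has three,
they are $S$, $S'$ and the trivial module $1$.

A \emph{diagram} is a finite poset whose vertices are labelled by simple
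modules. A module has this diagram if its submodules correspond to the
lower sets, the labels being the composition factors. We write $D_1-D_2$
for $D_2$ placed above $D_1$, and $D_1\oplus D_2$ for the disjoint
union. We write $[D_1,\dots,D_k]_r$ for $D_1-\dots-D_k-D_1-\cdots$,
stopped after $r$ terms. Put
$$\br L=\FF\oplus L\ \text{ if }\nu\neq0,\qquad
\br L=\FF-L-\FF\ \text{ if }\nu=0.$$
A star on a vertex means that we delete its relation with each trivial
vertex that covers it or is covered by it, and keep all other relations.

\begin{theorem}\label{main}
There is an injective map $R\mapsto L(R)$ from simple $\cH$-modules to
nonlinear simple $\FF G$-modules, and a decomposition
$\FF P=\bigoplus_{R\in\cS_c}F_R$ into summands no two of which have a
common composition factor, such that the following hold.
\begin{enumerate}
\item[(i)] If $R\neq S$, then $F_R$ has the diagram of the projective
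cover of $R$, given in Lemma~\ref{pims}, with each label $R_1$ replaced
by $L(R_1)$.
\item[(ii)] The structure of $F_S$ is given in Tables~\ref{tO}
and~\ref{tU}, where $L=L(S)$, $L'=L(S')$ and $L_1=L(1)$. The module
$\omega$ is the linear character with value $-1$ on reflections, and $W$
is a simple module of the Weil degree $(q^m-q^{m-2n})/(q+1)$.
\item[(iii)] The dimensions of the $L(R)$ that occur are given in
Proposition~\ref{dims}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\footnotesize
\caption{The summand $F_S$ for orthogonal groups.}\label{tO}
\begin{tabular}{rll}\hline
&Conditions&Structure\\\hline
1&$\ell\nmid q^2-1$; or $2\ne\ell\mid q+1$, $m$ odd&
$\FF\oplus L$ if $\ell\nmid|P|$; \ $\FF-L-\FF$ if $\ell\mid|P|$\\\hline
&$2\neq\ell\mid q-1$:\\
2&\quad$c\notin Q(A)$&$[\br L,L']_{d'}$\\
3&\quad$c\in Q(A)$&$\FF\oplus[L,\br{L'}]_{d'}$\\\hline
&$2\neq\ell\mid q+1$:\\
4&\quad type $+$&$L^*-(\br{L_1}\oplus[L]_{t-1})-L^*$\\
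5&\quad type $-$&$L^*-(\br{L_1}\oplus[\omega,L]_{2t-1})-L^*$\\\hline
&$\ell=2$, $4\mid q-1$:\\
6&\quad type $+$&$[L^*,\br{L_1},L'^*,\br{L_1}]_{d'+1}$\\
7&\quad$m$ odd, $c\notin Q(A)$&$[L^*,\br{L_1},L',\br{L_1}]_{d'+1}$\\
8&\quad$m$ odd, $c\in Q(A)$&$\FF\oplus[L,\br{L_1},L'^*,\br{L_1}]_{d'+1}$\\
9&\quad type $-$&$\FF\oplus[L,\br{L_1},L',\br{L_1}]_{d'+1}$\\\hline
&$\ell=2$, $4\mid q+1$:\\
10&\quad$c\notin Q(A)$&$L^*-(\br{L_1}\oplus[L',L]_{t-1})-L^*$\\
11&\quad$m$ odd, $c\in Q(A)$, $n$ even&
$\FF\oplus\big(L-(\br{L_1}\oplus[L',L]_{t-1})-L\big)$\\
12$^\dagger$&\quad$m$ odd, $c\in Q(A)$, $n$ odd&
$L-(\FF_s\oplus\FF_h\oplus L_1\oplus[L',L]_{t-1})-L$\\
13&\quad type $-$, $n$ odd&
$\FF\oplus\big(L-(L_1\oplus[\FF,L',\FF,L]_{2t-1})-L\big)$\\
14$^\dagger$&\quad type $-$, $n$ even&
$L-\big((\FF-L_1-\FF)\oplus[\FF,L',\FF,L]_{2t-1}\big)-L$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\footnotesize
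\caption{The summand $F_S$ for unitary groups.}\label{tU}
\begin{tabular}{rll}\hline
&Conditions&Structure\\\hline
1&$\ell\nmid q^2-1$&
$\FF\oplus L$ if $\ell\nmid|P|$; \ $\FF-L-\FF$ if $\ell\mid|P|$\\\hline
&$2\neq\ell\mid q-1$:\\
2&\quad$m$ even&$[\br L,L_1]_{d'}$\\
3&\quad$m$ odd&$\FF\oplus[L,\br{L_1}]_{d'}$\\\hline
&$2\neq\ell\mid q+1$:\\
4&\quad$m$ even&$L^*-(\br{L_1}\oplus[W,L]_{2t-1})-L^*$\\
5&\quad$m$ odd, $\ell\nmid m$&
$\FF\oplus\big(L-((W-\br{L_1}-W)\oplus[L]_{t-1})-L\big)$\\
6$^\dagger$&\quad$m$ odd, $\ell\mid m$&
$L-\big((W-(\FF_s\oplus\FF_h\oplus L_1)-W)\oplus[L]_{t-1}\big)-L$\\\hline
&$\ell=2$, $4\mid q-1$:\\
7&\quad$m$ even&$[L^*,\br{L_1},W,\br{L_1}]_{2d'+1}$\\
8&\quad$m$ odd&$\FF\oplus[L,\br{L_1},W,\br{L_1}]_{2d'+1}$\\\hline
&$\ell=2$, $4\mid q+1$:\\
9&\quad$m$ even&
$L^*-\big((\br{L_1}-\br{L_1})\oplus[W,L]_{2t-1}\big)-L^*$\\
10&\quad$m$ odd&
$\FF\oplus\big(L-([W,\br{L_1}]_5\oplus[L]_{t-1})-L\big)$\\\hline
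\end{tabular}

\smallskip
\begin{minipage}{.92\textwidth}
In row 9 the lowest $W$ is also below the upper $\br{L_1}$, and the
highest $W$ is above the lower $\br{L_1}$. In row 10 the lowest $W$ is
also below the top of $[L]_{t-1}$, and the highest $W$ is above the
bottom of $[L]_{t-1}$.
\end{minipage}
\end{table}

In the tables, an entry $\FF\oplus D$ is the direct sum of $\FF[P]$ and
a module with diagram $D$. The vertices $\FF_s$ and $\FF_h$ are trivial;
all relations below $\FF_s$ and all relations above $\FF_h$ are deleted.
In the rows marked $\dagger$ the lattice is not distributive. There,
whenever two trivial vertices are both minimal outside a lower set,
every line in the resulting section $\FF\oplus\FF$ gives a submodule.
Row~14 of Table~\ref{tO} has two further submodules: $\FF[P]$, which
maps to a diagonal line in the lowest such section, and its orthogonal
complement.

In \S2 we collect what is needed about $H$ and the Weil representation.
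In \S3 we parametrize the submodules of $\FF P$, and in \S4 we locate
the trivial factors. The orthogonal and unitary groups are completed in
\S5 and \S6, and the dimensions are found in \S7.

\medskip
\textbf{Notation}: $G_0$ is $\Omega(V)$ or $SU(V)$, and $G(V')$ is the
isometry group of a nondegenerate subspace $V'$. We write $\bar a=a^q$
for $a\in K$, $\tr$ for the trace from $K$ to $\FF_q$, and
$\psi_K=\psi\circ\tr$. Homomorphisms are over $\cH$ unless a subscript
says otherwise. The maps that factor through a projective module form
the subspace $\PHom$, and $\sHom=\Hom/\PHom$.

\section{Preliminaries on the Weil representation}

For orthogonal $G$, the algebra $\cH$ is a sum of blocks of
$\FF SL_2(q)$ if $\ell$ is odd, and is $\FF PSL_2(q)$ if $\ell=2$. For
unitary $G$ it is $\FF PGL_2(q)$. In particular, projective
$\cH$-modules are injective. Put $\Gamma_b=\Ind_{ZN}^H(\chi\psi_b)$, so
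that $\cH=\bigoplus_{b\in\FF_q}\Gamma_b$. Let $\Pi_R$ be the projective
cover of $R$. The following facts are known. For blocks with cyclic
defect groups they are read from the Brauer trees~\cite{Bo,Bur}. For the
principal $2$-blocks see~\cite{Er,Bl}, and for the permutation module on
the projective line see~\cite{Mo}.

\begin{lemma}\label{pims}
We have $\Gamma_c=\bigoplus_{R\in\cS_c}\Pi_R$, and the summands lie in
distinct blocks. The diagram of $\Pi_R$ is as follows.
\begin{enumerate}
\item[(i)] If $R$ is the only simple module in its block, it is
$[R]_\delta$, where $\delta$ is the order of a defect group.
\item[(ii)] If $\ell$ is odd and the block has a second simple module
$R'$, it is
$$\begin{array}{ll}
[R,R']_{d'}&\text{if }\ell\mid q-1,\\{}
[R,R']_d&\text{if }\ell\mid q+1\text{ and }\dim R=(q-1)/2,\\
R-(R'\oplus[R]_{t-1})-R&\text{if }\ell\mid q+1\text{ and }\dim R=q-1.
\end{array}$$
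\item[(iii)] In the principal $2$-block, $R=S$ and the diagram is
$$\begin{array}{lll}
&4\mid q-1&4\mid q+1\\
PSL_2(q)&[S,1,S',1]_{d'+1}&S-(1\oplus[S',S]_{t-1})-S\\
PGL_2(q)&[S,1,1]_{3d'/2+1}&S-((1-1)\oplus[S]_{t-1})-S.
\end{array}$$
\end{enumerate}
If $\ell\nmid q+1$ or $\chi\neq1$, then $\Ind_B^H\chi$ is the sum of two
simple modules. Each has a one-dimensional $N$-fixed space, and they are
both projective or lie in one block. Otherwise $\Ind_B^H\chi$ is
$1-S-1$, or $1-(S\oplus S')-1$ for $PSL_2(q)$ with $\ell=2$, and its
nontrivial factors have no $N$-fixed vectors.
\end{lemma}

The group $H$ is generated by
$u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$,
$h(a)=\left(\begin{smallmatrix}a&0\\0&\bar a^{-1}\end{smallmatrix}\right)$
and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For
a nondegenerate space $V$ of any dimension, it acts on the space $\FF^V$
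of functions on $V$ by the Weil representation (\cite{Ge},
\cite[\S4.1]{Bu}):
\begin{gather*}
(u(b)\phi)(v)=\psi(bQ(v))\phi(v),\qquad (h(a)\phi)(v)=\chi(a)\phi(av),\\
(w\phi)(v)=\gamma\sum_{x\in V}\psi\big(Q(x+v)-Q(x)-Q(v)\big)\phi(x).
\end{gather*}
Here $\gamma$ is a nonzero constant, equal to $|K|^{-1}$ for a
hyperbolic plane and to $-q^{-1}$ for the norm form of $\FF_{q^2}$.
These formulas come from characteristic $0$ by reduction. The action
commutes with $G$. Orthogonal sums give tensor products, and replacing
$Q$ by $-Q$ gives the dual. We write $\delta_v$ for the characteristic
function of $v$.

Let $M=M(V)$ be the image of the trace map $\sum_{z\in Z}z$ on $\FF^V$,
with $Z\leq G$. It consists of the $Z$-invariant functions, which are
required to vanish at $0$ if $\ell\mid|Z|$. It is an $\cH$-module, and
its $\psi_c$-eigenspace is
$$\FF P=\Hom(\Gamma_c,M).$$
The formula $\br{\sum_zz\phi,\phi'}=\sum_v\phi(v)\phi'(v)$ defines a
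nondegenerate symmetric $G$-invariant form on $M$, which is the usual
form on $\FF P$. Taking adjoints fixes $u(b)$ and $w$ and inverts
$h(a)$. This anti-automorphism preserves the conjugacy classes of
$SL_2(q)$ and of $PGL_2(q)$, so the block idempotents of $\cH$ are
self-adjoint. Put
$$I=M^G,\qquad M'=I^\perp=[M,G].$$

Write $V_0=V$, $V_{i-1}=\br{e_i,f_i}\perp V_i$ and $V_n=A$, with
$Q(ae_i+bf_i)=\tr(a\bar b)$. Let $U_i$ be the unipotent radical of the
stabilizer of $\br{e_i}$ in $G(V_{i-1})$. Put $U=U_1$ and
$\cU=U_1\cdots U_n$. Let $U^0\le U$ be the group of transvections in the
unitary case, and let $U^0=1$ otherwise. The next lemma is the mixed
model of the Weil representation, a finite form of Kudla's
filtration~\cite{Ku}.

\begin{lemma}\label{mixed}
As an $\cH$-module,
$M=M(V_1)\oplus\bigoplus_{x\in V_1}M_x\oplus\bigoplus_\xi M_\xi$, with
the following properties.
\begin{enumerate}
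\item[(i)] $M_x\cong\Gamma_{Q(x)}$ is generated by the trace $\phi_x$ of
$\sum_{a\in K}\psi_K(-a)\delta_{x+ae_1}$. The group $U$ acts trivially
on $M(V_1)$ and $M_0$. It acts on the other $M_x$ by the nontrivial
characters of $U/U^0$, each occurring once.
\item[(ii)] $\xi$ runs over the nontrivial characters of $U^0$, and
$M_\xi$ is the $\xi$-eigenspace. We have
$M_\xi\cong\Ind_C^{H/Z}\FF^{V_1}$, where $C\leq H$ is the stabilizer of
a nonisotropic vector of $K^2$. It is cyclic of order $q+1$ and maps
isomorphically to a nonsplit torus of $H/Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tilde\phi(b,\alpha)(x)=\sum_a\psi_K(a\bar\alpha)\phi(x+ae_1+bf_1)$.
A check on generators shows that this identifies $\FF^V$ with
$\FF^{K^2}\otimes\FF^{V_1}$, where $H$ permutes the row vectors
$(b,\alpha)$. One orbit is $\{0\}$. A second consists of the nonzero
vectors with $b\bar\alpha\in\FF_q$, and $(0,1)$ has stabilizer $N$. In
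the unitary case there are $q-1$ more, distinguished by $b\bar\alpha$
modulo $\FF_q$. Hence
$$\FF^V=\FF^{V_1}\oplus\Ind_N^H\FF^{V_1}\oplus
\textstyle\bigoplus_\xi\Ind_C^H\FF^{V_1},$$
and $N$ acts on $\delta_x\in\FF^{V_1}$ by $\psi_{Q(x)}$.

The group $U$ preserves the fibre over each $(b,\alpha)$ and acts
trivially on the fibre over $0$. An element of $U$ sends $x\in V_1$ to
$x+y(x)e_1$ for a linear functional $y$, and every $y$ occurs. It
multiplies $\delta_x$ in the fibre over $(0,1)$ by $\psi_K(y(x))$. The
transvection $f_1\mapsto f_1+\mu e_1$ multiplies the fibre over
$(b,\alpha)$ by $\psi_K(\mu b\bar\alpha)$. Now take traces under $Z$.
\end{proof}

Applying the lemma to $V_0,\dots,V_{n-1}$ in turn, we get
\begin{equation}\label{fixed}
M^{\cU}=M(A)\oplus\Gamma_0^{\,n}.
\end{equation}

\begin{lemma}\label{invariants}
\begin{enumerate}
\item[(i)] The inclusion of $I$ in \eqref{fixed} has the form
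$(\pi,\iota,\dots,\iota)$, with $\pi I=M(A)^{G(A)}$. The map $\iota$ is
injective. Its image is the submodule $\Ind_B^H\chi$ of $\Gamma_0$ if
$\ell\nmid|Z|$, and the radical of that submodule otherwise.
\item[(ii)] The sum \eqref{fixed} is orthogonal. The form on the $i$th
copy of $\Gamma_0$ is $|K|^{-i}$ times a form independent of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\delta_0$ and $u(b)w\delta_0=\gamma\psi(bQ)$ are a basis
of $(\FF^V)^G$, which is therefore $\Ind_B^H\chi$. The $M_0$-component
of $\phi$ is the function $g\mapsto\lambda(g\phi)$ on $H$, where
$\lambda(\phi)=\sum_a\psi_K(a)\phi(ae_1)$. For invariant $\phi$ we have
$\lambda(\phi)=\phi(0)-\phi(e_1)$, which is the coefficient of
$\delta_0$. The $\FF^{V_1}$-component of an invariant $\phi$ is
$|K|\phi$ away from $0$, and is $\phi(0)+(|K|-1)\phi(e_1)$ at $0$. If
$V_1$ is isotropic, it thus has the same value of $\lambda$ as $\phi$.
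This gives (i). Part (ii) follows by induction from the formula
$$\sum_v\phi(v)\phi'(v)=|K|^{-1}\sum_{b,\alpha,x}
\tilde\phi(b,\alpha)(x)\,\tilde\phi'(b,-\alpha)(x).\qedhere$$
\end{proof}

Let $T$ be the component of $M(A)$ in the block of $S$.

\begin{lemma}\label{nonproj}
\begin{enumerate}
\item[(i)] In the unitary case, $\FF^{V_1}\cong\rho\otimes\Theta$ as a
module for $U\times C$. Here $\rho$ is the simple $U$-module of
dimension $q^{m-2}$ lying over $\xi$. The $C$-module $\Theta$ is the sum
of a free module and $\FF$ if $m$ is even, and of a free module and
$\FF C/\FF$ if $m$ is odd.
\item[(ii)] If $\dim A=2$ and $\ell\mid q^2-1$, then $\FF^A$ has just
one nonprojective indecomposable summand. The module $T$ consists of the
functions in $M(A)$ fixed by the $\ell'$-part of the rotation group of
$A$.
\item[(iii)] Every nonprojective indecomposable summand of $M$ lies in
the block of $S$.
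\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $U$ has only one simple module over $\xi$, and this gives
the tensor decomposition. If $V_1$ is hyperbolic, then $\FF^{V_1}$ is a
permutation module on which $C$ has $q^{m-2}$ fixed points and otherwise
regular orbits. In general $\FF^{V_1}$ is the tensor product of such a
module with $\FF^A$, so we may take $V_1=A$ of dimension $1$.

Since $A\perp A$ is hyperbolic, $\Theta\otimes\Theta$ is the sum of
$\FF$ and a free module. So $\Theta$ has at most one nonprojective
indecomposable summand. In characteristic $0$, the trace of
$u(b)h(a)wu(b')$ on $\FF^A$ is
$$-q^{-1}\sum_v\psi\big((b+b'+\tr a)Q(v)\big)\in\{1,-q\}.$$
Nonidentity elements of $C$ have this form, and the square of their
trace is $q^2$. Hence $\Theta$ has the character of $\FF C/\FF$. These
two facts force $\Theta\cong\FF C/\FF$.

(ii) The space $A\perp(-A)$ is hyperbolic, so $\End_\FF(\FF^A)$ is the
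permutation module on $K^2\times K^2$. This is the sum of $\FF$ and a
projective module. So $\FF^A$ has at most one nonprojective
indecomposable summand. The rotation group is cyclic of order $q+1$. In
characteristic $0$ its $\theta$-eigenspace on $\FF^A$ is the Steinberg
module if $\theta=1$, and the cuspidal module of degree $q-1$ labelled
by $\theta$ otherwise \cite[\S4.1]{Bu}. The principal block component is
therefore the fixed space of the $\ell'$-part. Its dimension $1+(q-1)d$
is prime to $\ell$, so it contains a nonprojective summand.

(iii) By Lemma~\ref{mixed} we need only consider $M(A)$ and the modules
$\Ind_C^{H/Z}\FF^{V_i}$. If $\dim A\leq1$, then $M(A)=\pi I$, and if
$\dim A=2$ we use (ii). By Green correspondence and Brauer's third main
theorem, the nonprojective summands of $\Ind_C^{H/Z}\FF$ lie in the
principal block. So do their Heller translates, and (i) completes the
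proof.
\end{proof}

\section{The submodules of $\FF P$}

Let $\cA$ be the image of $\FF G$ in $\End(M)$. By Lemma~\ref{mixed}, it
contains the projections $\varepsilon_x$ onto $M_x$ for $x\neq0$, and
the projections $\varepsilon_\xi$ onto $M_\xi$. Let $J$ be the ideal of
$\cA$ generated by the $\varepsilon_x$ with $x\neq0$. It is idempotent
and closed under adjoints.

\begin{lemma}\label{ideal}
As subspaces of $\End(M)$, we have $J=\PHom(M/I,M')$.
\end{lemma}

\begin{proof}
Each $\varepsilon_x$ kills $I$, and its image is a projective submodule
of $M'$. So $J\subseteq\PHom(M/I,M')$.

Let $x\neq0$ and $b=Q(x)$. Evaluation at $\phi_x$ identifies
$\Hom(M_x,M')$ with the $\psi_b$-eigenspace of $M'$. This space is
spanned by the traces of the $\delta_v-\delta_{v'}$ with $v,v'\neq0$ and
$Q(v)=Q(v')=b$. We claim that it equals $\cA\phi_x$. Rescaling $e_1$
shows that $\cA\phi_x$ contains the trace of
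$\sum_a\psi_K(a'a)\delta_{x+ae_1}$ for all $a'\neq0$. Hence it contains
the trace of $\delta_{x+ae_1}-\delta_x$ for all $a$. The same holds with
$f_1$ in place of $e_1$. So, modulo $\cA\phi_x$, the trace of $\delta_x$
is fixed by $U$ and by its opposite. These two groups generate $G_0$,
which is transitive on the nonzero vectors with $Q=b$. The claim
follows.

Thus every map $M_x\to M'$ is induced by $\cA\varepsilon_x$. Taking
adjoints, every map $M/I\to M_x$ is induced by $\varepsilon_x\cA$. Since
$V_1$ is isotropic, $Q$ takes every value on $V_1\setminus\{0\}$. So
every indecomposable projective module is a summand of some $M_x$ with
$x\neq0$, and the lemma follows.
\end{proof}

For a simple $\cH$-module $R$, let $L(R)$ be the image of $\PHom(R,M')$
in $\Hom(R,M/I)$. For $R\in\cS_c$, put $F_R=\Hom(\Pi_R,M)$. Then $\FF P$
is the orthogonal sum of the $F_R$. Fix $R\in\cS_c$, and write
$\Gamma=\Pi_R$ and $F=F_R$. For a quotient $X=\Gamma/Y$, define
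\begin{gather*}
F^+(X)=\{\phi\in F\mid\phi(Y)\subseteq I\},\qquad F^-(X)=\PHom(X,M'),\\
D(X)=F^+(X)/F^-(X).
\end{gather*}
We write $X'\leq X$ if $X'$ is a quotient of $X$. There is then a
\emph{transition map} $D(X')\to D(X)$. We call $X'<X$ a \emph{step} if
the kernel of $X\to X'$ is simple.

\begin{proposition}\label{lattice}
\begin{enumerate}
\item[(i)] Each submodule $\cN$ of $F$ lies between $F^-(X)$ and
$F^+(X)$ for exactly one $X$, and $J\cN=F^-(X)$. Thus the submodules
correspond to pairs consisting of $X$ and a submodule of $D(X)$.
Inclusions are given by the transition maps.
\item[(ii)] The modules $L(R_1)$ are simple, nonlinear and pairwise
nonisomorphic. For a step $X'<X$ with kernel $R_1$, we have
$$F^-(X)/(F^-(X)\cap F^+(X'))\cong L(R_1).$$
\item[(iii)] We have $F^-(X)=F^+(X^\vee)^\perp$, where $X\mapsto X^\vee$
reverses the order, and the $N$-characters of $X$ and $X^\vee$ add up to
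that of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Given $\cN$, put $Y=\bigcap_{\phi\in\cN}\phi^{-1}(I)$ and
$X=\Gamma/Y$. Then $\cN\subseteq F^+(X)$, and $J\cN\subseteq F^-(X)$ by
Lemma~\ref{ideal}. Finitely many elements $\phi_1,\dots,\phi_r$ of $\cN$
embed $X$ in $(M/I)^r$. Every map from $X$ to a projective module
extends along this embedding, since projectives are injective. By
Lemma~\ref{ideal}, $F^-(X)\subseteq\sum J\phi_j$. Finally $F^-(X)$
determines $X$, because $X$ embeds in a sum of modules $M_x$.

(ii) A nonzero map $R_1\to M/I$ is injective. The same extension
argument shows that it generates $L(R_1)$ under $J$. The projection onto
a summand $\Pi_{R_1}$ of some $M_x$ lies in $J$, and it acts nontrivially
on $L(R_2)$ exactly when $R_2\cong R_1$. In particular $U$ acts
nontrivially on $L(R_1)$, which is therefore nonlinear. The isomorphism
is given by restriction to $R_1$.

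(iii) Two submodules belong to the same $X$ exactly when they differ by
composition factors killed by $J$. Taking orthogonal complements
preserves this relation and interchanges the ends of each interval. The
last assertion holds because
$\dim\varepsilon_xF^\pm(X)=\dim\Hom(X,\Gamma_{Q(x)})$.
\end{proof}

If $R\neq S$, then the component of $M$ in the block of $R$ is
projective by Lemma~\ref{nonproj}(iii). It meets $I$ trivially and lies
in $M'$. So $D(X)=0$ for all $X$, and Theorem~\ref{main}(i) follows. It
also follows that distinct summands have no common factor.

\begin{lemma}\label{small}
The group $G_0$ acts trivially on all $\cA/J$-modules, unless $G$ is
unitary and $\ell\mid q+1$. In that case there is exactly one nonlinear
simple $\cA/J$-module $W$. It satisfies $W^{\cU}=0$ and has dimension
$(q^m-q^{m-2n})/(q+1)$. Its multiplicity in $D(X)$ is the dimension of
$$E(X)=\sHom_C(X,\Theta).$$
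\end{lemma}

\begin{proof}
In the first case all $M_\xi$ are projective, so $\varepsilon_\xi\in J$
by Lemma~\ref{ideal}. Then $U$ acts trivially on $\cA/J$-modules, and so
does its normal closure $G_0$.

Now let $G$ be unitary and $\ell\mid q+1$. The characters $\xi$ are
conjugate, so $\varepsilon_\xi$ kills no nonlinear simple
$\cA/J$-module. For $g\in H$ we have $C\cap C^g=1$ unless $g\in ZC$.
Also $\sHom_C(\Theta,\Theta)=\FF$. By Mackey's formula, every
$H$-endomorphism of $\Ind_C^H(\rho\otimes\Theta)$ is the sum of an
element of $\FF[ZU]$ and a map through a projective module. Hence
$\varepsilon_\xi(\cA/J)\varepsilon_\xi$ is a quotient of
$\End_\FF(\rho)$. So there is at most one $W$, and
$\varepsilon_\xi W\cong\rho$. For every $\cH$-module $X$, the
$\cA/J$-module $\sHom(X,M')$ has $\xi$-eigenspace $\rho\otimes E(X)$,
and so does $D(X)$ when $X$ is a quotient of $\Gamma$. This gives the
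multiplicities.

Take $X=\Ind_C^{H/Z}\FF$. As $C$ fixes two cosets, $\dim E(X)\geq2$. On
the other hand, $\sHom(X,M')^{\cU}=\hat H^0(C,(M')^{\cU})$. Since $\pi$
is onto $M(A)$, taking adjoints shows that $(M')^{\cU}$ is the kernel of
a surjection from $\Gamma_0^{\,n}$ onto the dual of $\ker\pi$. Now
$\ker\pi$ embeds in $\Ind_B^H1$, which is the regular $C$-module. So
this Tate cohomology group has dimension at most $1$. Thus $W$ exists
and $W^{\cU}=0$. Finally take $X=1$. By Lemmas~\ref{mixed}
and~\ref{nonproj}(i), the complement of the $\cU$-fixed points in
$\sHom(1,M')$ has dimension $\sum_{i=1}^n(q-1)q^{m-2i}$. This is
$\dim W$.
\end{proof}

We now explain how a diagram is read from Proposition~\ref{lattice}. The
diagrams in Lemma~\ref{pims} are symmetric. We read them from the head,
so that quotients correspond to lower sets. Suppose that each $D(X)$ has
finitely many submodules. Then the lattice of $F$ is finite, hence
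distributive, and $F$ has a diagram. It consists of the
\emph{$L$-vertices} $L(R_1)$, ordered as in $\Gamma$, and \emph{small}
vertices killed by $J$. A small vertex \emph{lives at} $X$ if it occurs
in $D(X)$. This means that $X$ contains all $L$-vertices below it and
none above it. Occurrences at $X'\leq X$ are the same vertex when the
transition map identifies them. Two small vertices are comparable either
through an $L$-vertex or within a module $D(X)$ at which both live. If
$\ell\nmid|P|$, we may apply all this to $F/\FF[P]$.

\section{The trivial composition factors}

From now on $\Gamma=\Pi_S$ and $F=F_S$. We have $F^+(0)=\FF[P]$ and
$F^-(\Gamma)=F\cap[P]^\perp$. If $\Gamma$ is simple, this gives row~1 of
both tables. Assume that $\Gamma$ is not simple.

If $\ell\mid q+1$ and $d>2$, then $\Gamma$ has a short arm of $s$
trivial vertices, with $s=1$ or $2$, and a long arm of $t-1$ vertices.
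Its quotients other than $0$ and $\Gamma$ are the $X_{i,j}$ with
$0\leq i\leq s$ and $1\leq j\leq t$. Here $X_{i,j}$ contains the head,
$i$ vertices of the short arm and $j-1$ vertices of the long arm. We
have $X_{i,j}^\vee=X_{s-i,t+1-j}$. In all other cases $\Gamma$ is
uniserial, and $X$ and $X^\vee$ have complementary lengths.

By \eqref{fixed}, $F^{\cU}=\cT\oplus\cP^n$, where $\cT=\Hom(\Gamma,T)$
and $\cP=\Hom(\Gamma,\Gamma_0)$. Put $\cL^\pm(X)=F^\pm(X)^{\cU}$. The
linear factors of $D(X)$ are counted by
\begin{equation}\label{perp}
D(X)^{\cU}=\cL^+(X)/\cL^-(X),\qquad\text{and}\quad
\cL^-(X)=\cL^+(X^\vee)^\perp\ \text{ in }F^{\cU}.
\end{equation}
Let $\Delta:\cP\to\cP^n$ be the diagonal map, and put
$\Sigma(p_1,\dots,p_n)=\sum_i|K|^{-i}p_i$. These maps are adjoint by
Lemma~\ref{invariants}(ii), and $\Sigma\Delta=|K|^{-n}\nu$.

Let $\zeta\in G$ fix $V_1$ and $\br{f_1}$ and multiply $e_1$ by a
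generator of $K^*$. It acts trivially on $M(V_1)$. It acts on the first
copy of $\Gamma_0$ with fixed space $\Ind_B^H\chi$. The space
$\Hom(\Gamma_c,\Gamma_0)$ consists of functions of the $f_1$-coordinate
and is the regular module for $K^*/Z$. The generalized eigenspaces of
$\zeta$ on $\Gamma_0$ with eigenvalue other than $1$ are filtered by
principal series modules outside the block of $S$. Hence $\zeta$ acts on
$\cP$ as a single unipotent Jordan block. Let $\cP_k$ be its invariant
subspace of dimension $k$. Frobenius reciprocity gives
$$\cP(X):=\Hom(X,\Gamma_0)=\cP_{k(X)},\qquad\text{where } k(X)=\dim X^N.$$
In particular $\cP(X^\vee)^\perp=\cP(X)$.

\begin{proposition}\label{trivial}
Suppose that we are not in the case where $G$ has type $-$ and
$\ell\mid(q+1)/|Z|$. Then all linear factors of $F$ are trivial. The
trivial vertices, and their relations with one another and with the
$L$-vertices, are as in Tables~\ref{tO} and~\ref{tU}.
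\end{proposition}

\begin{proof}
By Lemmas~\ref{invariants} and~\ref{nonproj}(ii), $T=\pi I$. This module
contains $\psi_b$ for $b\neq0$ exactly when $b\in Q(A)$. Put
$I_1=\ker\pi$. By Lemma~\ref{pims}, $I_1$ has a simple socle $S_0$, and
there are two possibilities.
\begin{itemize}
\item If $\ell$ is odd and divides $q-1$, then $I_1=S_0$. It is $S$ if
$c\notin Q(A)$ and $S'$ if $c\in Q(A)$.
\item Otherwise $S_0=1$, and $I_1/S_0$ is the sum of those nontrivial
factors of $I$ that do not occur in $T$.
\end{itemize}
So the brackets in the tables enclose $L(S_0)$, and the stars mark the
factors of $I_1/S_0$. We call the corresponding vertices of $\Gamma$
starred.

\smallskip
\emph{Step 1.} Put $\cP^+(X)=\{p\in\cP\mid p(Y)\subseteq\iota I_1\}$ and
$\cP^-(X)=\cP^+(X^\vee)^\perp$. Let $k=k(X)$. Since $\zeta$ fixes
$\iota I_1$ pointwise, $\cP^+(X)$ is $\cP_k$ or $\cP_{k+1}$.

The vertices of $\Gamma$ having $N$-fixed vectors form a chain
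$v_1<v_2<\cdots$, and each has a one-dimensional fixed space. An element
$p\in\cP_{k+1}\setminus\cP_k$ embeds in $\Gamma_0$ the uniserial
quotient of $\Gamma$ that ends with $v_{k+1}$. A module with a
one-dimensional $N$-fixed space has at most one copy in $\Gamma_0$.
Apply this to $S_0$, and to the uniserial module with socle $1$ and head
a starred factor. We find that the image of $p$ meets $\iota I_1$
trivially if $v_{k+1}\not\cong S_0$. Otherwise the intersection consists
of $v_{k+1}$, together with the preceding vertex if that is starred.
Therefore:
\begin{quote}
$\cP^+(X)=\cP_{k+1}$ if and only if $v_{k+1}\cong S_0$ and $X$ contains
every vertex below $v_{k+1}$, except possibly a starred vertex covered
by it.
\end{quote}
Dually, $\cP^-(X)=\cP_{k-1}$ if and only if $v_k\cong S_0$ and $X$
contains no vertex above $v_k$, except possibly a starred vertex
covering it. Otherwise $\cP^-(X)=\cP_k$.

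\smallskip
\emph{Step 2.} Put
\begin{equation}\label{model}
\cD(X)=\frac{\cP(X)^n+\Delta\cP^+(X)}
{\{p\in\cP(X)^n\mid\Sigma p\in\cP^-(X)\}}.
\end{equation}
If $\nu\neq0$, then $\Sigma$ identifies $\cD(X)$ with
$\cP^+(X)/\cP^-(X)$. If $\nu=0$, then $\Sigma$ and the first coordinate
identify it with
$$\cP(X)/\cP^-(X)\ \oplus\ \cP^+(X)/\cP(X).$$
Both identifications commute with the transition maps. By Step 1, each
$v_k\cong S_0$ thus contributes one vertex beside it if $\nu\neq0$, and
one vertex below it and one above it if $\nu=0$. Their relations with
the other $L$-vertices are those of a bracket, modified by the stars.

Suppose that $\dim\cD(X)=2$, and take $p\in\cP^+(X)\setminus\cP(X)$.
Then $(\zeta-1)\Delta p=((\zeta-1)p,0,\dots,0)$ is nonzero in $\cD(X)$.
So two of these vertices that live at the same $X$ are comparable, and
all of them form a chain.

The normalizer of $\cU$ in $G(V_1)$ maps onto $G/G_0$. It acts trivially
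on the first copy of $\cP$ and preserves its complement. The factor
$\cP(X)/\cP^-(X)$ is represented in this copy, and the factor
$\cP^+(X)/\cP(X)$ is detected by projecting to it. So these vertices are
trivial modules.

\smallskip
\emph{Step 3.} The space $\cT=\Hom(\Gamma,\pi I)$ is spanned by the
$\cT$-component of $[P]$. An element $(p_1,\dots,p_n)$ of $\cP^n$ maps
$Y$ into $I$ exactly when the $p_i$ agree on $Y$ and map it into
$\iota I_1$. Hence
\begin{equation}\label{Lplus}
\cL^+(X)=\FF[P]+\cP(X)^n+\Delta\cP^+(X).
\end{equation}
If $c\notin Q(A)$, then $\cT=0$ and $[P]\in\Delta\cP^+(0)$. By
\eqref{perp}, $D(X)^{\cU}=\cD(X)$, and we are done.

Let $c\in Q(A)$. Then $[P]=\tau+\Delta p$ with $\tau\neq0$ and
$\cP_1=\FF p$. By Step 1, $\cP^+(0)=0$, and $\cP_1\subseteq\cP^+(X)$ for
$X\neq0$. So $\cT\subseteq\cL^+(X)$ for $X\neq0$. By \eqref{perp},
$$D(X)^{\cU}=\FF[P]\oplus\cD(X)\qquad\text{for }X\neq\Gamma.$$
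Also $\cD(\Gamma)=0$, and $D(\Gamma)$ is one-dimensional and detected by
pairing with $[P]$. If $\ell\nmid|P|$, then $\FF[P]$ is a direct
summand, and Step 2 describes the quotient.

For type $-$, odd orthogonal and odd unitary groups, $|P|$ is
respectively
$$q^n(q^{n+1}+1)/|Z|,\qquad q^n(q^n+1)/2,\qquad q^{m-1}(q^m+1)/(q+1).$$
So $\ell\mid|P|$ only in row 12 of Table~\ref{tO} and row 6 of
Table~\ref{tU}. In both rows $\nu\neq0$ and $\cP=\FF p$. For
$X\neq0,\Gamma$, the space $D(X)^{\cU}$ has basis $[P]$, $\Delta p$. The
elements $\zeta$ and $G(A)$ generate $G$ modulo $G_0$ and act trivially
on it. As $\br{[P],[P]}=0$ and $\br{\Delta p,[P]}\neq0$, the vector
$[P]$ survives at every $X\neq\Gamma$, and $\Delta p$ at every $X\neq0$.
These are the vertices $\FF_s$ and $\FF_h$.
\end{proof}

\section{The orthogonal groups}

By Lemma~\ref{small}, $D(X)=D(X)^{\cU}$. The group $O(A)$ normalizes
$\cU$ and acts trivially on $\Gamma_0^{\,n}$. For type $-$ it maps onto
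$G/G_0$.

\begin{lemma}\label{minus}
Let $G$ have type $-$, and let $\ell\mid(q+1)/|Z|$.
\begin{enumerate}
\item[(i)] If $\ell$ is odd, let $T^\pm$ be the $\pm1$-eigenspaces on
$T$ of a reflection of $A$. Then $T^+$ is projective and
$T^-\cong X_{0,t}$.
\item[(ii)] If $\ell=2$, then $T$ is the sum of two uniserial modules of
length $t$, with socles $S$ and $S'$ and with these factors alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In characteristic $0$ the reflection fixes the Steinberg module
pointwise and interchanges the $\theta$- and $\theta^{-1}$-eigenspaces.
So $T^-$ has $t$ composition factors, all isomorphic to $S$. It has no
projective summand. By Lemma~\ref{nonproj}(ii) it is indecomposable and
$T^+$ is projective. By Lemma~\ref{pims}, an indecomposable module with
only the factor $S$ is uniserial.

(ii) The $N$-character of $T$ shows that its factors are $S$ and $S'$,
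each $t$ times. Each of these has the form $M(A')$ with $\dim A'=1$, and
so is a quotient of $\FF^{A'}$. Now $A\perp(-A')$ is the sum of a
hyperbolic plane and a line $A''$. By the proof of Lemma~\ref{mixed},
$$\Hom_H(\FF^{A'},\FF^A)\cong(\FF^{A''})^H\oplus(\FF^{A''})^N
=0\oplus\FF\delta_0.$$
So $S$ and $S'$ occur at most once in the socle of $T$, and $T$ embeds
in $\Pi_S\oplus\Pi_{S'}$. The largest submodule of either summand with
no trivial factor is uniserial of length $t$. Comparing lengths gives
(ii).
\end{proof}

\textbf{Proof of Theorem~\ref{main}(ii) when $G$ is orthogonal.}
Proposition~\ref{trivial} leaves only rows 5, 13 and 14. In these rows
$|P|=q^n(q^{n+1}+1)/|Z|$ is divisible by $\ell$ exactly when $n$ is
even, that is, when $\nu=0$. Also $\dim\cP=1$.

\medskip
(i) \emph{$\ell$ odd.} As $G/G_0$ is a $2$-group, $D(X)$ is semisimple.
We split it into the eigenspaces of the reflection.

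The $(-1)$-eigenspace is $\sHom(X,T^-)$. The maps $X_{i,j}\to T^-$ are
the maps $\Gamma\to T^-$ whose image has length at most $j$. Such a map
lifts to a map from $X_{i,j}$ to the projective cover $\Gamma$ of $T^-$
exactly when this length is less than $j$. So for each $j$ there is one
vertex, living at $X_{0,j}$ and $X_{1,j}$. Rotations act trivially on
it, so it is $\omega$. This gives the arm $[\omega,L]_{2t-1}$.

For the $(+1)$-eigenspace, let $M_1=T^+\oplus\Gamma_0^{\,n}$. The
modules $M_1$, $I$ and $M/M'$ are projective, and hence so is
$M_1\cap M'$. The eigenspace is therefore
$$\big(\FF[P]+\Hom(X,M_1)\big)/\Hom(X,M_1\cap M').$$
If $k(X)=0$, then $\Hom(X,M/M')=0$ and $[P]\notin\Hom(X,M_1)$, so the
eigenspace has basis $[P]$. If $k(X)=1$, then $[P]\in\Hom(X,M_1)$, and
the eigenspace is the line $\Hom(X,M/M')$. The transition between the
two cases is nonzero exactly when $\ell\nmid|P|$. This gives row 5.

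\medskip
(ii) \emph{$\ell=2$.} By Lemma~\ref{minus},
$\cT_j=\Hom(X_{i,j},T)$ has dimension $j$. Put $\cT_0=0$. The space
$\cT$ is the regular module for a cyclic $2$-group of rotations, so
$\cT_j^\perp=\cT_{t-j}$. Also $O(A)$ acts trivially on
$\cT_j/\cT_{j-1}$.

Let $X=X_{i,j}$. Every $p\in\cP$ maps $Y$ into the socle of $\iota I$,
which is $\iota(\ker\pi)$. So $(\tau,p_1,\dots,p_n)$ maps $Y$ into $I$
exactly when $\tau(Y)=0$ and the $p_r$ agree on $Y$. With \eqref{perp}
this gives
\begin{align*}
\cL^+(X)&=\cT_j\oplus(\cP(X)^n+\Delta\cP),\\
\cL^-(X)&=\cT_{j-1}\oplus\{p\in\cP(X)^n\mid\Sigma p=0\}.
\end{align*}
Thus $D(X)=\FF\oplus\FF$, with trivial action of $G$. The first summand
survives steps in $i$ and dies at steps in $j$. The second survives
steps in $j$, and it survives the step in $i$ exactly when $\nu\neq0$.
The vector $[P]$ has nonzero components in both $\cT_1$ and $\Delta\cP$.
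If $\nu\neq0$, factoring out the direct summand $\FF[P]$ gives row 13.
If $\nu=0$, we obtain row 14.\hfill$\Box$

\begin{remark}
For $q=2$, Tables~\ref{tO} and~\ref{tU} give the diagrams of~\cite{HN1}.
For $q=3$, Table~\ref{tO} gives those of the arXiv version
of~\cite{HN2}, with one exception. In row 14 we find a uniserial
submodule $L-\FF-L'$ that does not contain $[P]$, whereas
\cite[Table~2]{HN2} joins $L'$ to the trivial submodule. This can be
checked directly. Apply the orthogonality incidence map to the sum-zero
submodule on the other orbit. Its $\cU$-fixed vectors go to multiples of
the sum of the points of $P$ in $\br{e_1,\dots,e_n}^\perp$. So the image
involves $L'$ but does not contain $[P]$.
\end{remark}

\section{The unitary groups}

If $\ell\nmid q+1$, then Lemma~\ref{small} and
Proposition~\ref{trivial} give rows 2 and 3 of Table~\ref{tU}. Assume
that $\ell\mid q+1$. It remains to place the factors $W$.

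\begin{lemma}\label{Wlives}
\begin{enumerate}
\item[(i)] If $d=2$, then $\dim E(X)$ is $1$ when $k(X)$ is odd and $0$
otherwise.
\item[(ii)] If $d>2$, then $\dim E(X_{i,j})=1$, except that
$E(X_{2,1})=E(X_{0,t})=0$ when $\ell=2$. Consider a step between nonzero
terms. For $m$ even, the transition map is bijective at a step in $i$
and zero at a step in $j$. For $m$ odd, it is zero at a step in $i$ and
bijective at a step in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X^\circ$ be the fixed space of the $\ell'$-part of $C$. It is a
module for a cyclic group of order $d$. By Lemma~\ref{nonproj}(i),
$\dim E(X)$ is the number of its nonfree cyclic summands. Since
$\Ind_B^H1=1-S-1$ is regular for $C$, the modules $S^\circ$ and
$I^\circ$ are cyclic, of dimensions $d-2$ and $d-1$. If $\ell=2$, the
module $1-1$ is the permutation module on $PGL_2(q)/PSL_2(q)$, and it is
indecomposable for $C$. This proves (i).

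Let $d>2$. The modules $X_{0,1}=S$ and $X_{1,1}\cong I$ have cyclic
$X^\circ$. So does $X_{2,1}$. Otherwise its trivial submodule would
split off over $C$, and hence would split off from $1-1$. It follows
that $X_{i,j}^\circ$ has at most $j$ cyclic summands. Its dimension is
$jd-(2j-i)$. Also $\Gamma^\circ$ is free of rank $t$.

If $\ell=2$, then $X_{2,1}^\circ$ is free. The kernel of
$\Gamma\to X_{0,t}$ is dual to $X_{2,1}$, so $X_{0,t}^\circ$ is free as
well. In all other cases $0<2j-i<d$. Then $X_{i,j}^\circ$ has exactly
$j$ cyclic summands, of which some number $r\geq1$ are not free. So
$Y^\circ$ has $t-j+r$ cyclic summands. But $Y$ is dual to
$X_{s-i,t+1-j}$, whence $t-j+r\leq t+1-j$. Thus $r=1$.

Consider a step $X'<X$ between nonzero terms, with kernel $R$. In the
long exact sequence of Tate cohomology for $C$, all six terms of a
period have dimension $1$. So the maps are alternately bijective and
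zero, and changing the parity of $m$ interchanges the two possibilities
for the transition map. Let $m$ be even. As $R^\circ$ has no free
summand, $E(X)\to E(R)$ is nonzero exactly when some $C$-map $X\to\FF$
is nonzero on $R$. This happens exactly when $X^\circ$ has more cyclic
summands than $X'^\circ$, that is, at a step in $j$.
\end{proof}

\begin{lemma}\label{Wover}
Suppose that $E(X)\neq0$, and let $D_W$ be the submodule of $D(X)$
generated by $\varepsilon_\xi D(X)$.
\begin{enumerate}
\item[(i)] The space $D_W^{\cU}$ is represented in $[P]^\perp$, and
$\Sigma$ embeds it in $\cP(X)/\cP^-(X)$. In particular it is zero if
$k(X)=0$.
\item[(ii)] If $X'<X$ is a step with trivial kernel and $E(X')\to E(X)$
is zero, then $D_W^{\cU}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $D_W\subseteq\Hom(X,M')/F^-(X)$. A $\cU$-fixed element of
$\Hom(X,M')$ has the form $\tau+p$ with $\tau\in\cT$ and $p\in\cP(X)^n$,
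and it is orthogonal to $[P]$. By \eqref{perp} and \eqref{Lplus}, it
lies in $\cL^-(X)$ exactly when $\Sigma p\in\cP^-(X)$.

(ii) Take $\phi:X\to M_\xi$ with nonzero class in $D(X)$, and let
$\phi_1$ be its restriction to the trivial kernel. By exactness,
$\phi_1$ is nonzero in $\sHom(1,M_\xi)$, which is the simple $U$-module
$\rho$. By Lemma~\ref{ideal}, $J\phi_1=\PHom(1,M')$. Hence $\cA\phi_1$
contains all $H$-fixed vectors in all $G$-conjugates of $M_\xi$.

Consider the summand $M(V_{n-1})$ of $M$ and the transvections with
centre $\br{f_n}$. A nontrivial eigenspace of this group on $M(V_{n-1})$
is $\Ind_C^{H/Z}\FF^A$. It contains an $H$-fixed vector $\phi_2\neq0$,
by Lemma~\ref{nonproj}(i). Being fixed by $B$, the function $\phi_2$
vanishes on nonsingular vectors and is constant on the nonzero vectors
of each singular point. It also vanishes on $f_n^\perp$. The unipotent
radical of the stabilizer of $\br{f_n}$ is transitive on the remaining
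singular points of $V_{n-1}$. So we may assume that $\phi_2(e_n)\neq0$.

The components of $\phi_2$ in $\Gamma_0^{\,n}$ are zero except for the
last, which takes the value
$$\sum_a\psi_K(a)\phi_2(ae_n)=-\phi_2(e_n)\neq0.$$
Choose $a_0\in\cA$ with $a_0\phi_1=\phi_2$, and average $a_0\phi$ over
$\cU$. We get an element $\tau+p$ for which $\Sigma p$ is nonzero on the
kernel of $X\to X'$. So $\Sigma p\notin\cP(X')$. By Step 1 of
Proposition~\ref{trivial}, $\cP(X')=\cP^-(X)$, and (ii) follows.
\end{proof}

\textbf{Proof of Theorem~\ref{main}(ii) when $G$ is unitary.}
Lemma~\ref{Wlives} places the vertices $W$ relative to the $L$-vertices
as follows.

(i) If $d=2$, there is one vertex $W$ between any two adjacent vertices
$L_1$.

(ii) If $d>2$ and $m$ is even, there is one for each $j$, living at
$X_{i,j}$ for all $i$.

(iii) If $d>2$ and $m$ is odd, there is one for each $i$, living at
$X_{i,j}$ for all $j$.

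\noindent When $\ell=2$, the quotients $X_{2,1}$ and $X_{0,t}$ are
omitted in (ii) and (iii). This accounts for the additional relations in
rows 9 and 10. No two vertices $W$ live at the same $X$.

It remains to compare these vertices with the trivial ones, which are
placed by Proposition~\ref{trivial}. Let $X$ be the smallest quotient at
which a given $W$ lives. By the list above, either $k(X)=0$ or the
hypothesis of Lemma~\ref{Wover}(ii) holds. So, by Lemma~\ref{Wover},
this $W$ lies above the trivial vertices of a bracket $\br{L_1}$ exactly
when it lies above the $L_1$ of that bracket. By
Proposition~\ref{lattice}(iii), the same holds with ``below'' in place
of ``above''. This gives all rows except row 6.

In row 6, Lemma~\ref{Wover} shows that $D_W=W$ in $D(X_{0,j})$, and that
$D_W$ is uniserial with socle $\FF[P]$ in $D(X_{1,j})$. The modules
$D(X_{0,j})$ and $D(X_{1,t+1-j})$ are dual. Hence $D(X_{0,j})/W$ is
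$\FF\oplus\FF$, and $\FF[P]$ is the only line in it that lifts to a
trivial submodule. This determines the submodules of both modules and
gives row 6.\hfill$\Box$

\section{Dimensions of the composition factors}

We define three small correction terms for a simple $\cH$-module $R$.

Let $\epsilon(R)=0$, with the following exceptions. In row 1 of either
table, $\epsilon(S)$ is the number of trivial vertices. In the other
rows, let $L(S_0)$ be the bracketed module, or let $S_0=1$ if there is
no bracket. Then $\epsilon(S_0)$ is $1$ if $\nu\neq0$ and $2$ if
$\nu=0$.

Let $\mu_A(R)$ be the multiplicity of $\Pi_R$ as a direct summand of
$M(A)$. If $\dim A\leq1$, it is $1$ when $R\cong M(A)$ is projective and
$0$ otherwise. If $\dim A=2$, it is read from Lemmas~\ref{nonproj}
and~\ref{minus}. It is $2$ if $R$ has dimension $q-1$ and is alone in
its block. It is $1$ if $\ell$ is odd and $R$ has dimension $(q-1)/2$
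and no $N$-fixed vector, or if $R=S$ and $\ell\nmid q-1$. Otherwise it
is $0$.

In the unitary case, let $\kappa(R)=\dim R^C$, except that $\kappa(R)=0$
if $m$ is even, $\ell\mid q+1$ and $R$ lies in the principal block.

\begin{proposition}\label{dims}
If $L(R)$ is a composition factor of $\FF P$, then
$$\dim L(R)=\mu_A(R)-\epsilon(R)+\sum_{i=1}^n\Big(\mu_i(R)+
\sum_{x\in V_i}\dim\Hom_N(R,\psi_{Q(x)})\Big).$$
Here $\mu_i(R)=0$ in the orthogonal case, and in the unitary case
$$\mu_i(R)=(q-1)q^{m-2i}\Big(\frac{q^{m-2i}-(-1)^m}{q+1}\dim R
+(-1)^m\kappa(R)\Big).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{mixed}, Lemma~\ref{nonproj}(i) and Frobenius reciprocity,
the right side without $\epsilon(R)$ is $\dim\PHom(R,M)$. Outside the
block of $S$ we have $L(R)=\PHom(R,M)$. In row 1 we have
$\PHom(S,M)=F$, and the formula is clear.

In the remaining cases, the complement of $M^{\cU}$ lies in $M'$ and
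meets $I$ trivially. So it suffices to show that
$$\dim L(R)^{\cU}=\mu_A(R)+n\dim R^N-\epsilon(R).$$
For a step $X'<X$ with kernel $R$, Proposition~\ref{lattice}(ii) gives
$$L(R)^{\cU}=\cL^-(X)/(\cL^-(X)\cap\cL^+(X')).$$
We use the formulas for $\cL^\pm$ in \S4 and \S5. If $R\neq S_0$, they
show that this space has dimension $\mu_A(R)+n\dim R^N$. If $R=S_0$,
they identify it with $\ker\Sigma/(\ker\Sigma\cap\operatorname{im}\Delta)$
computed in $\FF^n$, which has dimension $n-\epsilon(S_0)$. In row 5 of
Table~\ref{tO}, the same count arises because $M_1\cap M'$ has $n-1$
summands $\Pi_1$, and its intersection with $I$ is nonzero exactly when
$\nu=0$.
\end{proof}

This completes the proof of Theorem~\ref{main}. For example, let
$G=U_4(3)$ and $\ell=2$. Then $\nu=0$, $t=2$, $\dim L=120$,
$\dim L_1=68$ and $\dim W=20$. Row 9 of Table~\ref{tU} gives
$3\cdot120+2\cdot68+2\cdot20+4=540=|P|$.

\end{document}
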